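\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\title{The Exact Capacity of Information Processing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the information processing system of Massouli\'e and Xu, a finite pool of noisy experts inspects a stream of jobs, and every job must be classified with error probability at most $\delta$. They gave a policy that does not know the distribution of the labels and, as $\delta\to0$, needs at most $1+O(\sqrt{\ln\ln(1/\delta)/\ln(1/\delta)})$ times the optimal number of experts.

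We show that this factor can be made \emph{exactly one}, for every $\delta\in(0,1)$ and every label distribution, and without their assumption of finite Kullback--Leibler divergences. We determine exactly which staffing levels can be stabilized, boundary cases included, and give one policy that stabilizes all of them with finite mean delay. When the divergences are finite, we also show that the optimal number of experts exceeds its linear programming approximation by $O(\sqrt{\ln(1/\delta)})$, and we characterize the systems for which this order is attained.
\end{abstract}

\section{Introduction}

Crowd-sourcing platforms, diagnostic services and testing facilities all have to determine the nature of each item in a stream, by consulting sources that are unreliable and in short supply. \citet{MX} introduced a queueing model of this task, which they call an \textbf{information processing system}. Jobs arrive at unit rate, each with a hidden label drawn from a prior $\pi$. There are $m$ experts of several types. An expert inspects one job at a time and returns a noisy outcome. A policy assigns the inspections, and must release each job with a classification that is wrong with probability at most $\delta$, whatever the job's label.

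Let $m^*(\delta,\pi)$ be the least number of experts with which some policy keeps the system stable, and let $m_\psi(\delta,\pi)$ be the number that a given policy $\psi$ needs. The main theorem of \citet{MX} gives a policy that does not know $\pi$ and satisfies
\begin{equation}\label{eq:old}
\sup_\pi\frac{m_\psi(\delta,\pi)}{m^*(\delta,\pi)}\le 1+c_0\sqrt{\frac{\ln\ln(1/\delta)}{\ln(1/\delta)}}
\end{equation}
for all sufficiently small $\delta$. This bound allows a surplus of experts that grows without limit as $\delta\to0$. It gives no guarantee at moderate accuracy, a case which they leave open. We answer the following question in the negative.
\begin{center}
\emph{Does ignorance of the prior ever cost even one additional expert?}
\end{center}

\noindent\textbf{Preview of main results.} We construct a policy $\psi$ that does not know $\pi$ and satisfies
\begin{equation}\label{eq:new}
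m_\psi(\delta,\pi)=m^*(\delta,\pi)\qquad\text{for all $\delta\in(0,1)$ and all $\pi$.}
\end{equation}
The common value is determined by a sequential testing problem for a single job. We then compare it with the value $m_F^*$ of the linear program that serves as the benchmark in \citet{MX}. With $L=\ln(1/\delta)$, the difference $m^*-m_F^*$ is either $\Theta(L^{1/2})$ or $O(L^{1/4})$, and an explicit condition decides which. Because the first case occurs, no comparison with $m_F^*$ could reduce the error term in Eq.~\eqref{eq:old} below the order $L^{-1/2}$.

There are two difficulties in proving Eq.~\eqref{eq:new}. The first is the lower bound, which has to be exact. Accuracy is required only on average over the congestion that a job meets, so a policy may work carefully when the queue is short and hastily when it is long. We must show that this does not help, even in a critically loaded system. The second is that the best way to test a job depends on the unknown prior and may use an unbounded number of inspections. Any fixed estimation error or fixed truncation can lose capacity, so both must adapt to a margin of spare capacity that is itself unknown.

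\subsection{Related Research}

The closest work is \citet{MX}, whose model and performance metric we use. We know of no earlier improvement of Eq.~\eqref{eq:old}. \citet{SGMV} characterize the throughput of a related expert system and attain it with a backpressure policy. There, the prior of each task is known, and the aim is to resolve tasks rather than to meet an error constraint for each label.

Testing a single item with a choice of experiments goes back to \citet{Wald} and \citet{Chernoff}; see also \citet{NJ}. Constraints on the expected use of each source are treated by \citet{LLWL}, through Lagrange multipliers and dynamic programming, and by \citet{HW}, at the level of error exponents. Second-order asymptotics for sequential design were studied by \citet{Keener} and \citet{LL}, who connect them to the control of a random walk. Square-root corrections caused by equally close alternatives appear in \citet{DTV} and \citet{LS}. See also the recent preprint \citet{Beyond} on sequential experiment design. We do not claim these phenomena as new for a single item. Our second theorem concerns the capacity problem, in which all labels compete for the same experts.

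Several of our tools are standard. Serving jobs in batches to obtain maximal throughput is used by \citet{BW}, and pipelined schedules for large job shops by \citet{BG}. Our linear program is an occupation-measure formulation \citep{Altman}; a different linear program for sequential tests is given by \citet{FZ}. We also use the drift argument of \citet{Hajek} and the error bound of \citet{Hoffman}.

\section{Model and Metrics}

\subsection{The Model}

The system starts empty, and jobs arrive according to a Poisson process $A(\cdot)$ of rate one. Job $i$ has a hidden label $H_i$ in a finite set $\cH$, where $|\cH|\ge2$. The labels are i.i.d.\ with a law $\pi$ whose entries are positive.

Experts have types in a finite set $\cK$, and there are $m_k\ge1$ experts of type $k$. An inspection by such an expert cannot be interrupted and lasts an independent exponential time of rate $\mu_k>0$. The \emph{capacity} of pool $k$ is $c_k=m_k\mu_k$. When an inspection of a job with label $h$ ends, it reveals an outcome in a finite set $\cX$, drawn independently from a known distribution $p(h,k,\cdot)$. Several experts may inspect the same job at once.

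Our first theorem applies to arbitrary staffing vectors $(m_k)$. To speak of a system of \emph{size} $m\in\{1,2,\dots\}$, we fix fractions $\rho_k>0$ with sum one, take $m_k=\lceil\rho_km\rceil$, and write $r_k=\rho_k\mu_k$. \citet{MX} treat $\rho_km$ as an integer; Eq.~\eqref{eq:new} does not depend on how it is rounded.

\subsection{Conditions on Outcome Distributions}

Let $D(h,l,k)=\sum_xp(h,k,x)\ln\frac{p(h,k,x)}{p(l,k,x)}$. \citet{MX} impose two conditions.
\begin{enumerate}
\item \emph{Identifiability.} For all $h\ne l$, some $k$ has $p(h,k,\cdot)\ne p(l,k,\cdot)$.
\item \emph{Finite divergences.} $D(h,l,k)<\infty$ for all $h,l,k$.
\end{enumerate}
We assume the first throughout, since without it no error level below $1/2$ can be met. We use the second only in Theorem~\ref{thm:second}.

\subsection{Inspection Policies and Performance Metrics}

A policy decides when idle experts start inspections, and on which jobs. It also decides when each job $i$ departs, and with which classification $\wh H_i$. It may use the whole observed past and a private random seed. It knows $\delta$, $(m_k)$, $(\mu_k)$ and $p$, and it is \emph{prior-oblivious} if it does not use $\pi$. It is \emph{$\delta$-accurate} if
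\[
\pb(\text{job $i$ departs with }\wh H_i\ne h\mid H_i=h)\le\delta\qquad\text{for all $i$ and $h$.}
\]
Let $Q(t)$ be the number of jobs present at time $t$. We call the system \emph{stable} if
\begin{equation}\label{eq:stable}
\lim_{B\to\infty}\limsup_{t\to\infty}\frac1t\int_0^t\pb(Q(s)>B)\,ds=0.
\end{equation}
\citet{MX} ask for positive recurrence. Eq.~\eqref{eq:stable} holds whenever $Q$ is a function of a positive recurrent Markov process, or is regenerative with finite mean cycle length, and it also makes sense for history-dependent policies. Our lower bound rules out Eq.~\eqref{eq:stable} and our policy achieves positive recurrence, so the results hold under either definition.

Finally, $m_\psi(\delta,\pi)$ is the least size at which the system is stable under $\psi$, and $m^*(\delta,\pi)$ is the least size at which it is stable under some $\delta$-accurate policy. The latter policy may know $\pi$.

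\section{Main Results}

A \emph{test} $\theta$ is a randomized sequential rule for one job. After each history of types and outcomes, it either requests an inspection of some type or stops and outputs a label $\wh H$. Let $N_k$ be the number of its inspections of type $k$. Writing $\pb_h$ and $\E_h$ when the label is $h$, we put
\[
a_{h,k}(\theta)=\E_hN_k,\qquad e_h(\theta)=\pb_h(\wh H\ne h),
\]
and we require all $a_{h,k}(\theta)$ to be finite. The test is $\delta$-accurate if $e_h(\theta)\le\delta$ for all $h$. Its \emph{utilization}, and the optimal utilization, are
\begin{equation}\label{eq:util}
u(\theta,\pi)=\max_{k\in\cK}\frac1{c_k}\sum_{h\in\cH}\pi_ha_{h,k}(\theta),
\qquad
u^*=\inf\{u(\theta,\pi):\theta\text{ is $\delta$-accurate}\}.
\end{equation}

\begin{theorem}\label{thm:main}
There is a prior-oblivious policy $\psi$ such that the following holds for every $\delta\in(0,1)$, every prior $\pi$ and every staffing vector $(m_k)$.
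\begin{enumerate}
\item[(a)] The policy $\psi$ is $\delta$-accurate.
\item[(b)] If $u^*\ge1$, the system is not stable under any $\delta$-accurate policy, even one that knows $\pi$.
\item[(c)] If $u^*=1-\epsilon<1$, the state of the system under $\psi$ is a positive recurrent Markov process on a countable space. The steady-state mean sojourn time is at most $C\epsilon^{-3}\ln^3(e/\epsilon)$, where $C$ does not depend on $\pi$.
\end{enumerate}
In particular, $m_\psi(\delta,\pi)=m^*(\delta,\pi)$ for all $\delta\in(0,1)$ and all $\pi$.
\end{theorem}

The threshold and the policy can both be computed. The number $u^*$ is the limit of the values of explicit linear programs, with an exponentially small error (Eq.~\eqref{eq:uT}). For fixed outcome distributions, the policy serves a batch of $n$ jobs by solving one such program, of size polynomial in $\ln(en/\delta)$.

Our second result describes $m^*$ for small $\delta$. Let $\phi$ be the optimal value of
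\begin{equation}\label{eq:FLP}
\begin{aligned}
\text{minimize }\ m\quad\text{subject to}\quad
&\textstyle\sum_h\pi_h\nu_{h,k}\le r_km&&(k\in\cK),\\
&\textstyle\sum_k\nu_{h,k}D(h,l,k)\ge1&&(h\ne l),\qquad \nu\ge0.
\end{aligned}
\end{equation}
With $L=\ln(1/\delta)$, the number $m_F^*=\phi L$ is the value of the Fundamental Linear Program of \citet{MX}. Let $J_h$ be the set of types $k$ with $\nu_{h,k}>0$ in some optimal solution. Let $A_h$ be the set of labels $l\ne h$ for which the constraint $(h,l)$ is tight in every optimal solution. Define
\[
U_h=\operatorname{span}\{(D(h,l,k))_{l\in A_h}:k\in J_h\}\subset\R^{A_h}.
\]

\begin{definition}
A pair $(h,k)$ with $k\in J_h$ is \emph{correctable} if $\big(\ln\frac{p(h,k,x)}{p(l,k,x)}\big)_{l\in A_h}\in U_h$ for every outcome $x$ with $p(h,k,x)>0$.
\end{definition}

Informally, the fluctuations in the evidence from a correctable pair can be offset by adjusting the numbers of inspections of the types in $J_h$.

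\begin{theorem}\label{thm:second}
Suppose that the divergences are finite. There are $C,\delta_0>0$, independent of $\pi$, such that
\begin{equation}\label{eq:uniform}
-C\le m^*(\delta,\pi)-m_F^*\le C\sqrt L\qquad\text{for all }\delta\in(0,\delta_0).
\end{equation}
For fixed $\pi$, the following holds as $\delta\to0$.
\begin{enumerate}
\item[(a)] If every optimal solution of \eqref{eq:FLP} gives positive weight to a pair that is not correctable, then $m^*-m_F^*=\Theta(L^{1/2})$.
\item[(b)] Otherwise, $m^*-m_F^*=O(L^{1/4})$.
\item[(c)] If all pairs $(h,k)$ with $k\in J_h$ are correctable, then $m^*-m_F^*=O(1)$.
\end{enumerate}
\end{theorem}

The upper bound in Eq.~\eqref{eq:uniform} improves the bound $O(\sqrt{L\ln L})$ of \citet{MX}. Part (c) applies whenever $U_h=\R^{A_h}$ for all $h$, and so to every system with two labels.

For an instance of (a), take one expert type and $\cH=\cX=\{1,2,3\}$. Let the expert report each wrong label with probability $q\in(0,1/3)$. For every $\pi$, the set $A_h$ contains both alternatives, and $U_h$ is spanned by $(1,1)$. A wrong report gives a vector of log-likelihood ratios with exactly one non-zero entry, so no pair is correctable. Hence the order $\sqrt L$ in Eq.~\eqref{eq:uniform} cannot be improved.

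\section{Proof Overview and Preliminaries}

\subsection{The Main Ideas}

Our policy serves the waiting jobs in batches, and lets the size of a batch set its precision. From a batch of $n$ jobs, it uses about $n^{2/3}$ to estimate the prior. It gives the others the test that is best for this estimate, among the $\delta$-accurate tests with $O(\ln n)$ inspections. Accuracy does not involve the prior, so a poor estimate costs only time. A pipelined schedule finishes the batch in time $u^*n+o(n)$. If the spare capacity is small, the batches grow until the precision is sufficient.

For the lower bound, we put prices on inspections and errors, and measure the backlog by the least expected cost of finishing the jobs present. Capacity that does not reduce this cost is wasted. A stable system often has a short queue, and so wastes capacity at a positive rate during long gaps between arrivals. When $u^*\ge1$, it cannot afford to.

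\subsection{Capped Tests}

A test is \emph{$T$-capped} if it never requests more than $T$ inspections of any one type. Fix $\beta\in(0,1)$ such that $\sum_x\sqrt{p(h,k,x)p(l,k,x)}\le\beta$ whenever $p(h,k,\cdot)\ne p(l,k,\cdot)$, and put
\[
\eta_T=|\cH||\cK|\beta^T.
\]
Let $\theta_T$ be the test that takes $T$ inspections of every type and outputs a label of maximum likelihood. The next lemma shows that a cap has an exponentially small cost, with no loss of accuracy. The idea is that after $T$ inspections of one type, further outcomes of that type can be simulated. The proof is in Appendix~\ref{app:cap}.

\begin{lemma}\label{lem:cap}
The test $\theta_T$ satisfies $e_h(\theta_T)\le\eta_T$ for all $h$. If $\eta_T\le\delta$, then for every $\delta$-accurate test $\theta$ there is a $\delta$-accurate $T$-capped test $\theta'$ with
\[
a_{h,k}(\theta')\le a_{h,k}(\theta)+2T\eta_T/\delta\qquad\text{for all }h,k.
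\]
\end{lemma}

Capped tests can be optimized by linear programming. Let $s=(s_{k,x})$ range over the vectors of non-negative integers with $\sum_xs_{k,x}\le T$ for all $k$. Here $s_{k,x}$ counts the inspections of type $k$ with outcome $x$, and there are at most $(T+1)^{|\cK||\cX|}$ such vectors. Put $\Lambda_h(s)=\prod_{k,x}p(h,k,x)^{s_{k,x}}$, and let $\mathbf e_{k,x}$ be the unit vectors. An action $d\in\cK\sqcup\cH$ is a type to request or a label to output. Consider variables $y(s,d)\ge0$, with $y(s,k)=0$ when $\sum_xs_{k,x}=T$, that satisfy
\begin{equation}\label{eq:flow}
\sum_dy(s,d)=\ind(s=0)+\sum_{(k,x):\,s_{k,x}\ge1}y(s-\mathbf e_{k,x},k)\qquad\text{for all }s.
\end{equation}

\begin{lemma}\label{lem:LP}
The vectors $(a_{h,k},e_h)$ attained by $T$-capped tests are exactly those of the form
\[
a_{h,k}=\sum_s\Lambda_h(s)y(s,k),\qquad e_h=\sum_s\sum_{l\in\cH\setminus\{h\}}\Lambda_h(s)y(s,l),
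\]
with $y$ as above. A corresponding test chooses action $d$ in state $s$ with probability proportional to $y(s,d)$.
\end{lemma}

The proof is in Appendix~\ref{app:LP}. Thus the least utilization $u_T$ of a $\delta$-accurate $T$-capped test is the value of a linear program. If $\eta_T\le\delta$, the program is feasible, and Lemma~\ref{lem:cap} gives
\begin{equation}\label{eq:uT}
u^*\le u_T\le u^*+\frac{2T\eta_T}{\delta\min_kc_k}.
\end{equation}

\subsection{Proof Outline}

Section~\ref{sec:policy} defines the policy. Section~\ref{sec:lower} proves the lower bound and Section~\ref{sec:stability} proves stability. Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:second} proves Theorem~\ref{thm:second}.

\section{Design of the Inspection Policy}\label{sec:policy}

Whenever no batch is in progress and at least one job is present, all the jobs present form a new batch. Jobs that arrive later wait until that batch has been completed. For a batch of $n$ jobs, let
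\[
b=\lceil n^{2/3}\rceil,\qquad T=\min\{T'\ge1:\eta_{T'}\le\delta/n\}.
\]
The batch passes through three stages. No information is carried from one batch to the next.

\paragraph{Pilot stage.} The first $b$ jobs are given the test $\theta_T$. Each pool works through its $bT$ inspections, with no expert idle while one of them remains to be started. These jobs then depart. Let $\wh\pi$ be the empirical distribution of their classifications.

\paragraph{Planning stage.} Using Lemma~\ref{lem:LP}, the policy finds a $\delta$-accurate $T$-capped test $\wh\theta$ that minimizes $u(\cdot,\wh\pi)$. Ties are broken by a fixed rule.

\paragraph{Pipeline stage.} The remaining jobs are split, in order of arrival, into groups $1,\dots,\lceil n/b\rceil-1$ of at most $b$ jobs each. Each job is given an independent run of $\wh\theta$ and departs when that run stops. The work is done in consecutive \emph{frames}. The $j$th inspection of a job in group $g$, if it is requested, takes place in frame $g+j-1$. All the inspections of a frame are therefore known when the frame begins. Each pool works through its share as in the Pilot stage, and the frame ends when all pools have finished. There are at most $n/b+|\cK|T$ frames.

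\medskip
The staggering of the groups matters. A test may use one pool early and another late. Since a frame contains at most one group at each depth of the test, its mean demand on each pool is at most that of $b$ complete tests.

\section{Lower Bound on Optimal System Size}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $u^*\ge1$, then Eq.~\eqref{eq:stable} fails under every $\delta$-accurate policy.
\end{proposition}

\begin{proof}
\emph{Step 1: prices.} As $\theta$ ranges over all tests, accurate or not, the vectors
\[
\Big(\big(\textstyle\sum_h\pi_ha_{h,k}(\theta)\big)_{k\in\cK},\ (e_h(\theta))_{h\in\cH}\Big)
\]
form a convex set, because tests can be mixed. Since $u^*\ge1$, this set is disjoint from the open convex set $\{(a,e):a_k<c_k,\ e_h<\delta\text{ for all }k,h\}$. A separating hyperplane gives $(w,\lambda)\ne0$, necessarily with non-negative entries, such that
\begin{equation}\label{eq:sep}
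\sum_{h,k}\pi_hw_ka_{h,k}(\theta)+\sum_h\lambda_he_h(\theta)\ge w\cdot c+\delta\sum_h\lambda_h\qquad\text{for all tests }\theta.
\end{equation}
If $w$ were zero, $\theta_T$ would violate this inequality for large $T$. Hence $w\cdot c>0$.

Put $\gamma_h=\lambda_h/\pi_h$ and $\bar\gamma=1+\max_h\gamma_h$. For a distribution $z$ on $\cH$, define
\[
G(z)=\inf_\theta\sum_hz_h\Big(\sum_kw_ka_{h,k}(\theta)+\gamma_he_h(\theta)\Big),
\qquad
g(z,l)=\sum_{h\ne l}z_h\gamma_h .
\]
Let $p_z(k,x)=\sum_hz_hp(h,k,x)$, and let $z^{k,x}$ be the Bayes update of $z$ after outcome $x$ from type $k$. A test can stop at once with any label $l$. It can also request type $k$ and continue with a nearly optimal test for $z^{k,x}$. Therefore
\begin{equation}\label{eq:bellman}
0\le G(z)\le g(z,l)\le\bar\gamma,\qquad G(z)\le w_k+\sum_xp_z(k,x)G(z^{k,x}).
\end{equation}
Moreover, Eq.~\eqref{eq:sep} says that $G(\pi)\ge w\cdot c+\delta\sum_h\lambda_h$.

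\emph{Step 2: a submartingale.} Fix a $\delta$-accurate policy. Let $\cF_t$ be generated by its seed, the \emph{entire} arrival process, and the completions and outcomes up to time $t$. Given the labels, the likelihood of these data is the product of the terms $p(H_i,k,x)$ over completed inspections, times a factor that does not involve the labels. So the conditional law $z_i(t)$ of $H_i$ given $\cF_t$ is obtained from $\pi$ by Bayes' rule, using only the outcomes of job $i$. Let $t_i$ be the departure time of job $i$, and define
\[
X(t)=\sum_{i\text{ present at }t}G(z_i(t))+\sum_{i:\,t_i\le t}g(z_i(t_i),\wh H_i)+t\,w\cdot c-G(\pi)A(t).
\]
This process is integrable, and $X(0)=0$. An arrival does not change it. By Eq.~\eqref{eq:bellman}, a departure does not decrease it, and a completed inspection of type $k$ changes it by at least $-w_k$ in conditional mean. Such completions have intensity at most $c_k$, so their effect is offset by the term $t\,w\cdot c$. Hence $X$ is an $\cF_t$-submartingale, and $\E X(t)$ is non-negative and non-decreasing.

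By accuracy, each job satisfies
\[
\E\big[g(z_i(t_i),\wh H_i);\,t_i<\infty\big]=\sum_h\gamma_h\,\pb(H_i=h,\ t_i<\infty,\ \wh H_i\ne h)\le\delta\sum_h\lambda_h.
\]
We apply this to the jobs $i\le\lceil t\rceil$, and bound the terms of later jobs by $\bar\gamma$. Since $\E(A(t)-t)^+\le\sqrt t$, the lower bound on $G(\pi)$ gives, for some constant $C$,
\begin{equation}\label{eq:Xupper}
\E X(t)\le\bar\gamma\,\E Q(t)+C(1+\sqrt t).
\end{equation}

\emph{Step 3: a stable system wastes capacity.} Suppose that Eq.~\eqref{eq:stable} holds. Choose $B$ such that $\int_0^t\pb(Q(s)\le B)\,ds\ge t/2$ for all large $t$, and let $v=(1+\bar\gamma B)/(w\cdot c)$. Consider the event that $Q(s)\le B$ and no job arrives in $(s,s+v]$. It belongs to $\cF_s$. Its probability is $e^{-v}\pb(Q(s)\le B)$, because the policy does not see future arrivals. On this event,
\[
X(s+v)-X(s)\ge v\,w\cdot c-\bar\gamma B=1.
\]
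Using the submartingale property on the complementary event, we obtain
\[
\E X(s+v)-\E X(s)\ge e^{-v}\,\pb(Q(s)\le B).
\]
Integration over $s\in[0,t]$ gives $v\,\E X(t+v)\ge e^{-v}t/2$ for all large $t$. By Eq.~\eqref{eq:Xupper}, there is $\zeta>0$ such that $\E Q(t)\ge\zeta t$ for all large $t$.

Since $Q(t)\le A(t)$, the Cauchy--Schwarz inequality gives, for every $B'$,
\[
\E Q(t)\le B'+(t^2+t)^{1/2}\,\pb(Q(t)>B')^{1/2}.
\]
Thus $\liminf_{t\to\infty}\pb(Q(t)>B')\ge\zeta^2$ for every $B'$, which contradicts Eq.~\eqref{eq:stable}.
\end{proof}

\section{Stability of the Inspection Policy}\label{sec:stability}

In this section $u^*=1-\epsilon<1$. The letter $C$ denotes constants that may change from line to line and depend on neither $n$ nor $\pi$. For a random variable $Y$, we write $\|Y\|=(\E Y^2)^{1/2}$.

When a batch forms, its jobs have not been inspected, so their labels are i.i.d.\ and independent of the past. The law of its duration $\tau_n$ therefore depends only on its size $n$.

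\subsection{Duration of a Batch}

\begin{lemma}\label{lem:batch}
For all $n\ge1$, we have $\|\tau_n\|\le u^*n+Cn^{2/3}\ln(en)$.
\end{lemma}

\begin{proof}
Note that $T\le C\ln(en)$. We first bound the true utilization $\wh u=u(\wh\theta,\pi)$ of the chosen test. The pilot classifications are i.i.d., and each is wrong with probability at most $\eta_T\le1/n$. Hence $\|\wh\pi_h-\pi_h\|\le b^{-1/2}+1/n$. Every $T$-capped test satisfies
\[
|u(\theta,\pi)-u(\theta,\wh\pi)|\le CT\sum_h|\wh\pi_h-\pi_h|.
\]
As $\wh\theta$ is optimal for $\wh\pi$, it follows that $\wh u\le u_T+CT\sum_h|\wh\pi_h-\pi_h|$. By Eq.~\eqref{eq:uT},
\begin{equation}\label{eq:uhat}
\|\wh u\|\le u^*+CTn^{-1/3},\qquad\text{and in particular}\qquad\|\wh u\|\le C.
\end{equation}

Suppose next that pool $k$ is handed $I$ inspections at once. Its finishing time has the law of $Y=\sum_{j=1}^IE_j/(\mu_k\min\{j,m_k\})$, where the $E_j$ are independent unit exponentials. Thus $|\E(Y\mid I)-I/c_k|\le C$ and $\operatorname{Var}(Y\mid I)\le CI$. If $\operatorname{Var}I\le\E I$, we conclude that
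\begin{equation}\label{eq:pool}
\|Y-\E I/c_k\|\le C(1+\sqrt{\E I}).
\end{equation}
Taking $I=bT$ shows that the duration of the Pilot stage has norm at most $CbT$.

Now condition on $\wh\theta$, and fix a frame. The number $I_k$ of its inspections of type $k$ is a sum of independent indicators, at most one for each job. Hence $\operatorname{Var}I_k\le\E I_k$. For each $j$, at most $b$ jobs can receive their $j$th inspection in this frame. Therefore
\[
\E I_k\le b\sum_{j\ge1}\pb(\text{$\wh\theta$ makes a $j$th inspection, of type $k$})
=b\sum_h\pi_ha_{h,k}(\wh\theta)\le b\min\{c_k\wh u,\,T\}.
\]
Let $Y_k$ be the time that pool $k$ takes in this frame. The length of the frame is
\[
\max_kY_k\le b\wh u+\sum_k|Y_k-\E I_k/c_k|.
\]
By Eq.~\eqref{eq:pool}, its conditional norm is at most $b\wh u+C\sqrt{bT}$.

We remove the conditioning and add up the frames by Minkowski's inequality:
\[
\|\tau_n\|\le CbT+\Big(\frac nb+|\cK|T\Big)\Big(b\|\wh u\|+C\sqrt{bT}\Big)\le u^*n+CTn^{2/3}.
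\]
The last step uses Eq.~\eqref{eq:uhat}, $n^{2/3}\le b\le2n^{2/3}$ and $T\le Cb$.
\end{proof}

\subsection{Positive Recurrence and Delay}

\begin{proposition}\label{prop:stable}
If $u^*=1-\epsilon<1$, the state under $\psi$ is a positive recurrent Markov process on a countable space, and the steady-state mean sojourn time is at most $C\epsilon^{-3}\ln^3(e/\epsilon)$.
\end{proposition}

\begin{proof}
Let $A'$ be the number of arrivals during a batch of size $n$. Given $\tau_n$, it is Poisson with mean $\tau_n>0$, and the next batch has size $n'=\max\{A',1\}$. So the batch sizes form an irreducible Markov chain. By Lemma~\ref{lem:batch},
\[
\E(n'^2\mid n)\le1+\E\tau_n+\E\tau_n^2\le(1+\|\tau_n\|)^2\le\big(u^*n+f(n)\big)^2,
\]
where $f(n)=Cn^{2/3}\ln(en)$. Take $n_0=C'\epsilon^{-3}\ln^3(e/\epsilon)$, with $C'$ independent of $\pi$ and so large that $f(n)\le\epsilon n/2$ for all real $n\ge n_0$. For $n<n_0$ we have both $f(n)\le f(n_0)\le\epsilon n_0/2$ and $f(n)\le Cn$. In both ranges,
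\begin{equation}\label{eq:drift}
\E(n'^2\mid n)\le n^2-\frac\epsilon2n^2+C\epsilon n_0n\,\ind(n<n_0).
\end{equation}
By Foster's criterion, the chain is positive recurrent. Under such a drift inequality, the stationary mean of the subtracted term is at most that of the added term \citep[Theorem 14.3.7]{MT}. Writing $\E_*$ for the stationary expectation, we obtain
\[
\E_*n^2\le Cn_0\,\E_*n<\infty.
\]

The full state consists of the number of waiting jobs, together with the labels, histories, test and progress of the current batch. It is a Markov process on a countable space with bounded rates, and it has a single empty state. Call the interval between the starts of two successive batches a cycle. The mean length of a cycle equals the mean number of arrivals in it, which is $\E_*n<\infty$ in stationarity. A positive fraction of the cycles have $A'=0$ and so visit the empty state. The empty state is therefore positive recurrent.

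The integral of $Q$ over a cycle is at most $(n+A')\tau_n$, which has conditional mean $n\E\tau_n+\E\tau_n^2\le Cn^2$. Hence the time average of $Q$ is at most $C\,\E_*n^2/\E_*n\le Cn_0$. By Little's law, so is the mean sojourn time.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The policy of Section~\ref{sec:policy} does not use $\pi$. The test given to job $i$ is selected before that job is first inspected, so the selection is independent of $H_i$. The test is then run to its end, with fresh outcomes and fresh randomization. It is either $\theta_T$, with $\eta_T\le\delta$, or $\wh\theta$, and both are $\delta$-accurate. Conditioning on the selected test proves part (a). Parts (b) and (c) are Propositions~\ref{prop:lower} and~\ref{prop:stable}.

It follows that $\psi$ stabilizes a system exactly when some $\delta$-accurate policy does, namely when $u^*<1$. This condition holds for all large $m$, as the test $\theta_T$ shows. Hence $m_\psi(\delta,\pi)=m^*(\delta,\pi)<\infty$. \qed

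\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

We now assume that the divergences are finite and that $\delta$ is small. Constants do not depend on $\delta$, and $|\cdot|$ is the Euclidean norm. Define
\[
m(\theta)=\max_k\frac1{r_k}\sum_h\pi_ha_{h,k}(\theta),\qquad\bar m=\inf\{m(\theta):\theta\text{ is $\delta$-accurate}\},
\]
and let $\rho_{\min}=\min_k\rho_k$. A system of size $m$ has $r_km\le c_k\le r_k(m+1/\rho_{\min})$. So Theorem~\ref{thm:main} gives $|m^*-\bar m|\le1/\rho_{\min}$, and it suffices to prove Theorem~\ref{thm:second} for $\bar m$.

Let $d_-$ and $d_+$ be the smallest and largest positive values of $D(h,l,k)$. Setting all $\nu_{h,k}=1/d_-$ in \eqref{eq:FLP} shows that $\phi$ is bounded uniformly in $\pi$. For fixed $\pi$, the set of optimal $\nu$ is convex and compact.

We write $S(h,l)$ for the sum of $\ln(p(h,k,x)/p(l,k,x))$ over the inspections made; its increments are bounded. Let $\Pi_h$ be the orthogonal projection of $\R^{A_h}$ onto $U_h$, and $\Pi_h^\perp$ the complementary projection. We apply both to vectors indexed by $l\ne h$, after restricting them to $A_h$. The tight constraints of any optimal solution show that $U_h$ contains the all-ones vector $\one$.

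\subsection{Lower Bounds}

Let $T$ be the least integer with $\eta_T\le\delta^2$, so that $T\le CL$. By Lemma~\ref{lem:cap}, there is a $\delta$-accurate $T$-capped test $\theta$ with $m(\theta)\le\bar m+C$. Write $a=(a_{h,k}(\theta))$, and evaluate $S(h,l)$ when $\theta$ stops. For $l\ne h$ and $y\ge0$, a change of measure gives
\[
\pb_h\big(S(h,l)\le L-y,\ \wh H=h\big)\le e^{L-y}\,\pb_l(\wh H=h)\le e^{-y}.
\]
Also $|S(h,l)|\le CL$ and $\pb_h(\wh H\ne h)\le\delta$. Hence, for a constant $C_1$,
\begin{equation}\label{eq:under}
\E_h(L-S(h,l))^+\le1+C\delta L\le C_1.
\end{equation}
By Wald's identity, $\sum_ka_{h,k}D(h,l,k)=\E_hS(h,l)\ge L-C_1$. So $(m(\theta),a)/(L-C_1)$ is feasible for \eqref{eq:FLP}, and $m(\theta)\ge\phi(L-C_1)$. No constant so far depends on $\pi$, which proves the lower bound in Eq.~\eqref{eq:uniform}.

\paragraph{Lower bound in part (a).} Constants may now depend on $\pi$. Put $\Delta=m(\theta)-\phi(L-C_1)+1\ge1$. The theorem of \citet{Hoffman} says that the distance from a point to a non-empty polyhedron is at most a constant times the largest violation of its defining inequalities. We apply it to the optimal set of \eqref{eq:FLP} and the feasible point above. It yields an optimal $\nu$ with
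\begin{equation}\label{eq:hoffman}
|a-L\nu|\le C\Delta.
\end{equation}
In particular, $a_{h,k}\le C\Delta$ for $k\notin J_h$. For $l\in A_h$ we get $\E_hS(h,l)\le L+C\Delta$, and then $\E_h|S(h,l)-L|\le C\Delta$ by Eq.~\eqref{eq:under}.

Define
\[
W_h=\Pi_h^\perp\Big(S(h,\cdot)-\sum_kN_kD(h,\cdot,k)\Big).
\]
The projection $\Pi_h^\perp$ annihilates $\one$ and the vectors $D(h,\cdot,k)$ with $k\in J_h$. The preceding bounds therefore give $\E_h|W_h|\le C\Delta$.

Under $\pb_h$, the vector $W_h$ is the final value of a martingale with at most $CL$ bounded increments. So $\E_h|W_h|^4\le CL^2$ by the Azuma--Hoeffding inequality. Also $\E_h|W_h|^2=\sum_ka_{h,k}\sigma_{h,k}^2$, where $\sigma_{h,k}^2$ is the mean squared norm of an increment of type $k$. If $k\in J_h$ and $(h,k)$ is not correctable, then $\sigma_{h,k}^2>0$. By the hypothesis of (a) and compactness, there is $\zeta>0$ such that $\sum_{h,k}\nu_{h,k}\sigma_{h,k}^2\ge\zeta$ for all optimal $\nu$. Eq.~\eqref{eq:hoffman} and H\"older's inequality now give
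\[
\zeta L-C\Delta\le\sum_h\E_h|W_h|^2\le\sum_h(\E_h|W_h|)^{2/3}(\E_h|W_h|^4)^{1/3}\le C(\Delta L)^{2/3}.
\]
Hence $\Delta\ge\sqrt L/C$. Since $\Delta\le\bar m-\phi L+C$, this is the lower bound in (a).

\subsection{Upper Bounds}

A \emph{verifier} for $h$ is a procedure that runs in steps. At each step it requests an inspection of type $k$ with a probability $q_k$ that may depend on its own past, and does nothing with probability $1-\sum_kq_k$. It may finish only when its own inspections give $S(h,l)\ge L+\ln|\cH|$ for all $l\ne h$. The next lemma, proved in Appendix~\ref{app:race}, shows that not knowing which label to verify costs a bounded number of inspections.

\begin{lemma}\label{lem:race}
Suppose that each label $h$ has a verifier which finishes in finite mean time under $\pb_h$, using $v_{h,k}$ inspections of type $k$ on average. Suppose that its probabilities always satisfy $\sum_kq_kD(h,l,k)\ge\alpha_0>0$ for all $l\ne h$. Then there is a $\delta$-accurate test with $a_{h,k}\le v_{h,k}+C$ for all $h,k$, where $C$ depends only on $p$ and $\alpha_0$.
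\end{lemma}

Each of our verifiers runs for $t_0=\lceil L/\alpha\rceil$ steps, for a constant $\alpha>0$, and then enters a \emph{closing phase}. In that phase it requests uniformly random types until it may finish. Let $S_t$ be its vector $(S(h,l))_{l\ne h}$ after $t$ steps, and let
\[
\Gamma=\max_{l\ne h}\,(L-S_{t_0,l})^+
\]
be its deficit. In the closing phase under $\pb_h$, every coordinate has bounded i.i.d.\ increments with mean at least $d_-/|\cK|$. By Hoeffding's inequality, given $\Gamma$, the phase lasts more than $t$ steps with probability at most $|\cH|e^{-t/C}$, for all $t\ge C(1+\Gamma)$. Its mean length is thus at most $C(1+\E_h\Gamma)$.

\paragraph{The uniform bound.} Take an optimal $\nu$ with all entries at most $1/d_-$. This is possible because lowering an entry to $1/d_-$ preserves feasibility. Let $\alpha=d_-/|\cK|$, and use $q_k=\alpha\nu_{h,k}$ for the first $t_0$ steps. Each coordinate of $S_{t_0}$ has mean at least $L$ and variance at most $CL$, so $\E_h\Gamma\le C\sqrt L$. Lemma~\ref{lem:race} gives a $\delta$-accurate test with $a_{h,k}\le L\nu_{h,k}+C\sqrt L$, where $C$ does not depend on $\pi$. Thus $\bar m\le\phi L+C\sqrt L$. This completes the proofs of Eq.~\eqref{eq:uniform} and part (a).

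\paragraph{Construction for parts (b) and (c).} Constants may again depend on $\pi$. Let $\nu$ be an optimal solution that uses only correctable pairs. By averaging finitely many optimal solutions, we also obtain an optimal $\nu^\circ$ that is positive for all $k\in J_h$ and has strict slack in every constraint $(h,l)$ with $l\notin A_h$. Choose $\alpha$ so that $\alpha\sum_k\nu_{h,k}$ and $\alpha\sum_k\nu^\circ_{h,k}$ are at most $1/2$ for all $h$.

Fix $h$, and let $D_h$ be the matrix $(D(h,l,k))_{l\ne h,\,k\in\cK}$. By the definition of $U_h$, there is a linear map $R:U_h\to\R^{\cK}$, with values supported on $J_h$, such that $D_hR\omega$ equals $\omega$ on $A_h$. Choose $\kappa\in(0,1]$ so small that for every $\omega\in U_h$ with $|\omega|\le1$, the vector $q(\omega)=\alpha\nu_h^\circ-\kappa R\omega$ satisfies
\begin{equation}\label{eq:kappa}
\tfrac12\alpha\nu_h^\circ\le q(\omega)\le\tfrac32\alpha\nu_h^\circ,\qquad(D_hq(\omega))_l\ge\alpha+\kappa\quad\text{for }l\notin A_h\cup\{h\}.
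\end{equation}
Let $M_t$ be the martingale obtained by subtracting from $S_t$ the conditional means, under $\pb_h$, of its increments. Define
\[
Y_t=\Pi_hS_t-\alpha t\one\in U_h,\qquad\omega_t=Y_t/|Y_t|,
\]
with $\omega_t=0$ if $Y_t=0$. The verifier uses $q=\alpha\nu_h$ until the time
\[
\tau=\min\{t:|M_t|\ge\kappa(t_0-t)/4\}\le t_0.
\]
For $\tau\le t<t_0$, it uses $q(\omega_t)$ at step $t+1$. The drift condition of Lemma~\ref{lem:race} holds with $\alpha_0=\min\{\alpha/2,d_-/|\cK|\}$.

Let $B=t_0-\tau$ be the number of feedback steps. Since $B\le4|M_\tau|/\kappa$ and $\E_h|M_\tau|^2\le Ct_0$, we have $\E_hB\le C\sqrt L$. Since the increments of $M$ are bounded,
\begin{equation}\label{eq:switch}
|M_\tau|\le\kappa B/4+C.
\end{equation}
We need $\E_hB$ to be the same for all labels. Let $\bar B=\max_h\E_hB\le C\sqrt L$. We modify each verifier so that, with a suitable probability, it sets $\tau=0$ at the outset, making $\E_hB=\bar B$. Eq.~\eqref{eq:switch} remains true.

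\paragraph{Analysis for parts (b) and (c).} Before time $\tau$, the process $Y$ has no drift and equals $\Pi_hM$. From then until $t_0$, its drift is $-\kappa\omega_t$. Let $z\ge1$ bound the norm of its increments. For $y\ne0$ we have $|y+y'|\le|y|+(2y\cdot y'+|y'|^2)/(2|y|)$. So during the feedback steps, $|Y_t|$ has drift at most $-\kappa/2$ whenever $|Y_t|\ge z^2/\kappa$. Put $\xi=\kappa/(4z^2)$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we obtain for $\tau\le t<t_0$
\[
\E_h\big(e^{\xi|Y_{t+1}|}\mid\text{first $t$ steps}\big)\le(1-\xi\kappa/4)\,e^{\xi|Y_t|}+C.
\]
Iterating from $\tau$, and using $|Y_\tau|\le|M_\tau|$ and Eq.~\eqref{eq:switch}, gives
\[
\E_he^{\xi|Y_{t_0}|}\le\E_he^{\xi(|Y_\tau|-\kappa B/4)}+C\le C,\qquad\text{and so}\qquad\E_h|Y_{t_0}|\le C.
\]

We can now count the inspections in the first $t_0$ steps. Since $\E_hY_{t_0}=-\kappa\,\E_h\sum_{t=\tau}^{t_0-1}\omega_t$, their mean numbers form the vector
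\begin{equation}\label{eq:usage}
\alpha(t_0-\bar B)\nu_h+\alpha\bar B\nu_h^\circ+R\,\E_hY_{t_0}=L\bar\nu_h+O(1).
\end{equation}
Here $\bar\nu=(1-\bar B/t_0)\nu+(\bar B/t_0)\nu^\circ$ is again an optimal solution of \eqref{eq:FLP}.

It remains to bound the deficit. A coordinate $l\notin A_h$ has drift at least $\alpha$ before $\tau$ and at least $\alpha+\kappa$ afterwards, by Eq.~\eqref{eq:kappa}. With Eq.~\eqref{eq:switch}, this gives
\[
L-S_{t_0,l}\le C+|M_{t_0}-M_\tau|-3\kappa B/4.
\]
Given the first $\tau$ steps, $|M_{t_0}-M_\tau|^2$ has mean at most $CB$, and it vanishes if $B=0$. The inequality $(y-y_0)^+\le y^2/(4y_0)$, valid for $y_0>0$, then shows that $\E_h(L-S_{t_0,l})^+\le C$.

On the coordinates in $A_h$, we have $S_{t_0}=\alpha t_0\one+Y_{t_0}+\Pi_h^\perp S_{t_0}$. Only types in $J_h$ are used up to time $t_0$, so $\Pi_h^\perp S_t$ is a martingale with bounded increments. It does not move when a correctable pair is used, and in particular not before $\tau$. Hence $\E_h|\Pi_h^\perp S_{t_0}|^2\le C\bar B\le C\sqrt L$. In case (c) it never moves.

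Thus $\E_h\Gamma$ is $O(L^{1/4})$ in case (b) and $O(1)$ in case (c), and the same holds for the mean length of the closing phase. By Eq.~\eqref{eq:usage} and Lemma~\ref{lem:race}, we have $\bar m\le\phi L+O(L^{1/4})$ and $\bar m\le\phi L+O(1)$, respectively. Together with the lower bound in Eq.~\eqref{eq:uniform}, this proves the theorem. \qed

\section{Concluding Remarks}

At every accuracy level, the capacity of an information processing system is that of the best test for a single job, and it can be attained without knowing the prior. For the metric of minimum system size, this settles the question of \citet{MX} about error levels that are not small.

Some questions remain open. We do not claim that the delay bound in Theorem~\ref{thm:main} has the right order, and we have not determined the exact order in Theorem~\ref{thm:second}(b). The size of our linear program is exponential in $|\cK||\cX|$, so simpler policies remain of interest. In particular, our results do not decide whether the heuristic policy proposed by \citet{MX} is asymptotically optimal.

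\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:cap}}\label{app:cap}

Suppose that $p(h,k,\cdot)\ne p(l,k,\cdot)$, and take $T$ outcomes of type $k$ under $\pb_h$. The square root of the likelihood ratio of $l$ to $h$ has mean at most $\beta^T$. By Markov's inequality, $l$ is at least as likely as $h$ with probability at most $\beta^T$. Outcomes of other types multiply the mean by factors that are at most one. Identifiability and a union bound over $l$ give $e_h(\theta_T)\le\eta_T$.

Given $\theta$, define a $T$-capped test $\theta''$ as follows. It follows $\theta$, and performs the first $T$ requested inspections of each type. It answers every further request of type $k$ with a simulated outcome, drawn from $p(\hat h_k,k,\cdot)$, where $\hat h_k$ maximizes the likelihood of the $T$ real outcomes of type $k$. On the event that the simulated run never ends, $\theta''$ outputs a fixed label. This defines a test, since a test is only a specification of the conditional law of the next real action given the real history.

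Under $\pb_h$, generate in advance an infinite list of outcomes for each type, and let $\theta$ and $\theta''$ use these lists and the same seed. Let $\mathcal B$ be the event that $p(\hat h_k,k,\cdot)\ne p(h,k,\cdot)$ for some $k$, where $\hat h_k$ is computed from the first $T$ entries of list $k$. By the first paragraph, $\pb_h(\mathcal B)\le\eta_T$.

Generate the simulated outcomes from the same uniform variables as the corresponding list entries. Outside $\mathcal B$ the two then coincide, so $\theta''$ gives the same classification as $\theta$ and uses no more inspections of any type. Therefore
\[
e_h(\theta'')\le\delta+\eta_T,\qquad a_{h,k}(\theta'')\le a_{h,k}(\theta)+T\eta_T.
\]
Let $\theta'$ run $\theta_T$ with probability $q=\eta_T/\delta$, and $\theta''$ otherwise. It is $T$-capped, and
\[
e_h(\theta')\le(1-q)(\delta+\eta_T)+q\eta_T=\delta.
\]
Finally, $a_{h,k}(\theta')\le a_{h,k}(\theta)+T\eta_T+qT\le a_{h,k}(\theta)+2T\eta_T/\delta$. \qed

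\subsection{Proof of Lemma \ref{lem:LP}}\label{app:LP}

Fix a $T$-capped test, a history with counts $s$, and an action $d$. Under $\pb_h$, the probability of seeing this history and then choosing $d$ is $\Lambda_h(s)$ times the product of the test's action probabilities along the way. This product does not depend on $h$. Let $y(s,d)$ be its sum over all histories with counts $s$. Splitting the histories according to their last inspection gives Eq.~\eqref{eq:flow}. Summing the probabilities $\Lambda_h(s)y(s,d)$ gives the formulas for $a_{h,k}$ and $e_h$.

Conversely, given $y$, choose action $d$ in state $s$ with probability $y(s,d)/\sum_{d'}y(s,d')$, and stop with a fixed label if the denominator is zero. This test is $T$-capped. By Eq.~\eqref{eq:flow} and induction on $\sum_{k,x}s_{k,x}$, the sums associated with it in the first paragraph are the given $y(s,d)$. \qed

\subsection{Proof of Lemma \ref{lem:race}}\label{app:race}

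We run all the verifiers on the same job, each with its own inspections. Let $S^g$ denote the log-likelihood ratios collected by the verifier for $g$, and call $\min_{l\ne g}S^g(g,l)$ its score. The test repeatedly advances a verifier of largest score by one step. As soon as a verifier finishes, the test outputs that verifier's label.

Fix the true label $h$. We may generate the complete runs of the verifiers in advance, independently of one another. For $g\ne h$, the process $\exp S^g(g,h)$ is a non-negative martingale under $\pb_h$ that starts at one. By the maximal inequality, the verifier for $g$ ever finishes with probability at most $e^{-L}/|\cH|=\delta/|\cH|$. So the probability of a wrong output is at most $\delta$.

The verifier for $h$ is run at most to its end, so it uses at most $v_{h,k}$ inspections of type $k$ on average. Let $-V\le0$ be the lowest score in its complete run. The maximal inequality for the martingales $\exp S^h(l,h)$ gives $\pb_h(V>y)\le|\cH|e^{-y}$, and hence $\E_hV\le|\cH|$.

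The verifier for $g\ne h$ is never advanced once $S^g(g,h)<-V$. Its run is independent of $V$. Since $D(h,g,k)$ and $D(g,h,k)$ vanish together, each of its steps changes $S^g(g,h)$ by a bounded amount whose conditional mean is
\[
-\sum_kq_kD(h,g,k)\le-\frac{d_-}{d_+}\sum_kq_kD(g,h,k)\le-\frac{\alpha_0d_-}{d_+}.
\]
By optional stopping, its mean number of steps given $V$ is at most $C(1+V)$. Summing over $g\ne h$ shows that the test ends almost surely and that $a_{h,k}\le v_{h,k}+C$. \qed

\end{document}
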